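\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\Mem}{\mathsf{Mem}}
\newcommand{\Thr}{\mathsf{Thr}}
\allowdisplaybreaks

\title{Secretaries with Advice, without Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the candidates in a secretary problem come with advice, how much is lost by forgetting the advice about those already rejected? D\"utting, Lattanzi, Paes Leme, and Vassilvitskii proved that nothing is lost under two hypotheses, Non-Filtering and History-Irrelevance.

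We show that without ties the second hypothesis follows from the first. We then replace both by a weaker condition, which is necessary and sufficient for memoryless policies to be optimal for all weightings of the reward. It is the case $\Lambda=1$ of a bound that holds for all advice: memoryless policies lose at most a factor $\Lambda$, an odds ratio of the advice, and this is tight.

For independent candidates in random order we obtain guarantees that do not depend on $\Lambda$. If the optimal policy fails with probability $\varepsilon$, some threshold policy fails with probability at most $\varepsilon(\ln\frac1\varepsilon+\ln\ln\frac1\varepsilon+O(1))$, which is tight up to the $O(1)$ term. If the signals are arbitrary independent noisy functions of the ranks, a threshold policy achieves $0.58$ of the optimum, and memoryless policies cannot guarantee $0.62$.
\end{abstract}

\section{Introduction}

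An employer interviews $n$ candidates in sequence and wants to hire the best one, but has to answer each before meeting the next. If the order is random, the optimal policy succeeds with probability about $1/e$ \cite{Dynkin}. It needs to know only the time and whether the current candidate is the best so far.

D\"utting, Lattanzi, Paes Leme, and Vassilvitskii \cite{DLPV} asked what happens when each candidate also carries a signal, such as a score, a rank among samples, or the output of a classifier. They identified two properties of the joint distribution of ranks and signals, \emph{Non-Filtering} (NF) and \emph{History-Irrelevance} (HI). Their main theorem says that when both hold, a small linear program describes all policies, and some optimal policy is \emph{memoryless}: of all the signals seen, it uses only the current one.

These hypotheses are fragile. They hold for a classifier that treats all candidates other than the best alike. They fail for one that reports whether a candidate belongs to a top group, and there memory helps \cite[Section~3]{DLPV}. Advice outside NF and HI was left as a direction for future work in \cite{DLPV}. We determine which hypothesis the theorem needs, and how much memory is worth when that hypothesis fails.

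\subsection{Our Contribution}

\paragraph{Setup}
Write $\Opt\ge\Mem\ge\Thr$ for the best success probabilities of arbitrary, memoryless, and threshold policies. A threshold policy fixes an earliest acceptance time for each signal. We add a subscript $w$ when hiring the best candidate at position $i$ with signal $s$ pays $w(i,s)\ge0$ in place of $1$.

Suppose that the current candidate is the best so far, and fix its position and signal. Consider the posterior odds of ``a best candidate comes at the later position $i$ with signal $s$'' against ``the current candidate is best.'' The \emph{odds ratio} $\Lambda$ is the largest factor by which the rest of the history can change such odds. We call the case $\Lambda=1$ \emph{Proportional Odds} (PO).

\paragraph{Techniques}
The linear program of \cite{DLPV} conditions on a candidate being the best so far. Ours conditions on the candidate being the best overall. The objective is then exact for every distribution, and each constraint is accurate to within a factor $\Lambda$.

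\begin{thmx}[Restatement of Theorem~\ref{thm:main}]
Every signaling structure satisfies $\Mem_w\ge\Opt_w/\Lambda$, and the factor is best possible for every $\Lambda$. We have $\Mem_w=\Opt_w$ for all $w$ if and only if PO holds.
\end{thmx}

PO is strictly weaker than NF and HI together, and without ties it follows from NF alone (Proposition~\ref{prop:nf}). Under PO the greedy solution of the dual program is always optimal (Theorem~\ref{thm:greedy}). In \cite{DLPV} this is a further hypothesis, verified separately for each application.

\paragraph{Applications}
For noisy predictions $\Lambda$ can be infinite, so a different argument is needed. Suppose that each candidate has a hidden quality and a signal, that these pairs are independent across candidates, and that the order is random. Exchanging the arrival times of two candidates lets us convert any policy into thresholds. Put
\[
L(\varepsilon)=\ln(1/\varepsilon)+\ln\ln(1/\varepsilon).
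\]

\begin{thmx}[Restatement of Theorem~\ref{thm:indep}]
For independent candidates and $0<\varepsilon\le1/e$, if $\Opt\ge1-\varepsilon$ then $\Thr\ge1-\varepsilon(L(\varepsilon)+44)$. For every small enough $\varepsilon$, some such instance has $\Opt\ge1-\varepsilon$ and $\Mem\le1-\varepsilon(L(\varepsilon)-3)$.
\end{thmx}

This determines the value of memory for accurate advice. Our last result covers advice of any accuracy. It concerns \emph{rank classifiers}, where the candidate of rank $r$ draws its signal independently from an arbitrary distribution $\mu_r$. Ignoring the advice gives the ratio $1/e$.

\begin{thmx}[Restatement of Theorem~\ref{thm:rank}]
Every rank classifier has $\Thr\ge0.58\cdot\Opt$, and some rank classifier has $\Mem<0.62\cdot\Opt$.
\end{thmx}

\subsection{Related Work}

\paragraph{Linear Programs for Secretaries}
The LP approach is due to Buchbinder, Jain, and Singh \cite{BJS}. The work closest to ours is \cite{DLPV}, from which we take the model, the shape of the LP, the way a solution is turned into a policy, and the greedy dual. Balkanski et al.~\cite{BCGY} give an exact LP for general prediction models and use it to trade off consistency and robustness. Their LP has one variable for each history.

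\paragraph{The Value of Memory}
Irle \cite{Irle} proved that a reduction of the available information preserves the values of all stopping problems adapted to it exactly when it is transitive in the sense of Bahadur. Our equivalence follows his idea of quantifying over rewards, but uses only best-choice rewards. Zhang and Jaillet \cite{ZJ} show that one threshold achieves $1/e$ of the optimum when the number of candidates is random. For correlated values and the expected value objective, history-oblivious algorithms achieve no constant fraction of the online optimum \cite{AAIKS}. Gnedin and Carreira \cite{GC} study the Gilbert--Mosteller problem \cite{GM} under a stricter notion of memorylessness, in which the policy is not told who is the best so far.

\paragraph{Additional Related Work}
We use uniform arrival times as in Bruss \cite{Bruss}. Our upper bound on $\Opt$ for rank classifiers in effect reveals the true rank of each rejected best-so-far candidate. Without signals this is the unlimited-query model of Soto and Valdevenito \cite{SV}, who show that its value is $1/2$.

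\section{Model and Signal Structures}\label{sec:model}

A \emph{signaling structure} is a known joint distribution of ranks $r_1,\dots,r_n$ and signals $s_1,\dots,s_n$ from a finite set $\S$. We reverse the convention of \cite{DLPV} and give rank $1$ to the best candidate. Ties are allowed. At position $i$ a policy has seen the \emph{history}, which consists of $s_1,\dots,s_i$ and the relative order of the first $i$ candidates. It succeeds if it stops at a candidate of rank $1$. Candidate $i$ is a \emph{record} if $r_i\le r_j$ for all $j<i$.

\paragraph{States}
A \emph{state} is a pair $x=(i,s)$, and $x<y$ means that $x$ has the earlier position. Let
\[
T_x=\{i\text{ is a record},\ s_i=s\},\qquad B_x=\{r_i=1,\ s_i=s\},\qquad a(x)=\P[B_x].
\]
A \emph{history of $x$} is a history at position $i$ that has positive probability and implies $T_x$. The state is \emph{live} if $a(x)>0$. A policy \emph{stops in $x$} if $T_x$ occurs and it hires candidate $i$. Stopping anywhere but in a live state gains nothing. A \emph{memoryless} policy that reaches a record in state $x$ stops with a probability $q(x)$, using a fresh coin. A \emph{threshold} policy stops at the first record with $i\ge t(s_i)$, for some function $t$.

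\subsection{Examples}

\begin{example}[Independent candidates]\label{ex:indep}
Candidate $k\in[n]$ has a hidden real quality $X_k$ and a signal $Z_k\in\S$. The pairs $(X_k,Z_k)$ are independent, with arbitrary and possibly different distributions. The qualities are almost surely distinct, higher is better, and the arrival order is uniformly random.
\end{example}

\begin{example}[Rank classifier]\label{ex:rank}
The ranks are a uniformly random permutation, and the candidate of rank $r$ independently draws its signal from $\mu_r$. This is Example~\ref{ex:indep} with deterministic qualities. The binary classifier of \cite{DLPV} has $|\S|=2$ and $\mu_2=\dots=\mu_n$. Their top-group example is also a rank classifier.
\end{example}

\subsection{Proportional Odds}

In our notation, NF says that $\P[T_y\mid h]=\P[T_y\mid T_x]$ for all states $x<y$ and all histories $h$ of $x$. HI says that $\P[B_x\mid h]=\P[B_x\mid T_x]$ for all $x$ and all histories $h$ of $x$.

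\begin{definition}[Odds ratio]
The \emph{odds ratio} is the least $\Lambda\ge1$ such that for all live states $x<y$ there is a number $c(y,x)\ge0$ with
\begin{equation}\label{eq:odds}
c(y,x)\,\P[h\mid B_x]\ \le\ \P[h\mid B_y]\ \le\ \Lambda\,c(y,x)\,\P[h\mid B_x]
\qquad\text{for every history $h$ of $x$.}
\end{equation}
If there is none, $\Lambda=\infty$. \emph{Proportional Odds} (PO) means $\Lambda=1$. In that case summing over $h$ gives $c(y,x)=\P[T_x\mid B_y]$.
\end{definition}

By Bayes' rule, \eqref{eq:odds} says that $\P[B_y\mid h]/\P[B_x\mid h]$ is finite and varies with $h$ by at most a factor $\Lambda$, whenever it is not $0/0$.

\begin{proposition}\label{prop:nf}
NF and HI together imply PO. Without ties, NF implies HI.
\end{proposition}

\begin{proof}
Assume NF. Let $x<y$, let $h$ be a history of $x$, and suppose that HI holds at $y$ and $\P[T_y]>0$. The event $h\cap T_y$ is a union of histories of $y$, so
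\[
\P[B_y\mid h]=\P[B_y\mid T_y]\,\P[T_y\mid h]=\P[B_y\mid T_y]\,\P[T_y\mid T_x].
\]
This does not depend on $h$. If HI holds at $x$, then $\P[B_x\mid h]$ does not depend on $h$ either, and PO follows. Without ties we have $\P[B_x\mid h]=1-\sum_{y>x}\P[B_y\mid h]$. Hence HI at all later states implies HI at $x$, and backward induction proves the second claim.
\end{proof}

PO does not imply NF. Let four candidates arrive in random order, with ranks $1,2,3,4$ showing the signals $\star,H,H,L$. Only states with signal $\star$ are live, so PO holds with $c=0$. NF fails in state $(2,H)$, because another record with signal $H$ can follow the signals $L,H$ but not the signals $H,H$.

\section{Memoryless Policies and the Odds Ratio}\label{sec:lp}

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] For every signaling structure and all weights $w\ge0$, we have $\Mem_w\ge\Opt_w/\Lambda$.
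\item[(b)] For every $\Lambda\in[1,\infty)$, the infimum of $\Mem/\Opt$ over structures with odds ratio $\Lambda$ is $1/\Lambda$.
\item[(c)] We have $\Mem_w=\Opt_w$ for all $w\ge0$ if and only if PO holds.
\end{enumerate}
\end{theorem}

\paragraph{LP Formulation}
Let $\Lambda<\infty$ and fix $c$ as in \eqref{eq:odds}. We use the following primal-dual pair, indexed by live states.
\[
\begin{aligned}
&\max\ \sum_x w(x)a(x)z(x)\ \text{ s.t.}\\
&z(y)+\sum_{x<y}c(y,x)z(x)\le1\\
&z\ge0
\end{aligned}
\qquad\left|\qquad
\begin{aligned}
&\min\ \sum_x u(x)\ \text{ s.t.}\\
&u(x)+\sum_{y>x}c(y,x)u(y)\ge w(x)a(x)\\
&u\ge0
\end{aligned}\right.
\]
Under NF and HI these are the programs of \cite{DLPV}, restricted to live states. The \emph{profile} of a policy is the vector $z(x)=\P[\text{stop in }x\mid B_x]$. The expected reward of any policy is the primal objective at its profile.

\begin{proposition}\label{prop:lp}
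The profile of every policy is feasible. For every feasible $z$, some memoryless policy has profile $z/\Lambda$.
\end{proposition}

\begin{proof}
Take a policy with profile $z$. Let $\pi(h)$ be the probability, over its coins, that it stops exactly at the end of the history $h$. Multiplying \eqref{eq:odds} by $\pi(h)$ and summing over the histories of $x$ gives
\begin{equation}\label{eq:sandwich}
c(y,x)z(x)\le\P[\text{stop in }x\mid B_y]\le\Lambda\,c(y,x)z(x).
\end{equation}
A policy stops at most once, so the left inequality implies the constraint for $y$.

Now let $z$ be feasible. We define $q$ position by position, with $q=0$ on states that are not live. Suppose that the profile equals $z/\Lambda$ on all states before $y$. By the right inequality in \eqref{eq:sandwich}, the probability $R$ of reaching the position of $y$ given $B_y$ is at least $1-\sum_{x<y}c(y,x)z(x)\ge z(y)$. So we can choose $q(y)\in[0,1]$ with $q(y)R=z(y)/\Lambda$.
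\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:lp} gives (a), and hence the ``if'' part of (c).

For (b), let $n=2m$ with $m\ge2$. The odd positions hold the $m$ worst candidates in a fixed order. Call the candidate at position $2k$ contender $k$, and draw $K$ uniformly from $[m]$. Contenders $1,\dots,K$ are the $K$ best candidates, each better than the previous one, and the other contenders follow in a fixed order. Contenders have a constant signal. Given $K$, the signals at the odd positions are independent bits. The bit at position $2k-1$ is $1$ with probability $\alpha$ if $K=k$, and with probability $\beta$ otherwise. We choose $\alpha,\beta\in(0,1)$ with $\alpha(1-\beta)=\Lambda\beta(1-\alpha)$.

The live states are those of the contenders. For a history $h$ in which contender $k$ is a record and for $l>k$, the ratio $\P[h\mid K=l]/\P[h\mid K=k]$ is $\beta/\alpha$ or $(1-\beta)/(1-\alpha)$, according to the last bit. So the odds ratio is $\Lambda$. A memoryless policy that accepts contender $k$ with probability $q_k$ succeeds with probability at most $\frac1m\sum_kq_k\prod_{j<k}(1-q_j)\le\frac1m$. Hiring the first contender that follows a bit $1$ succeeds with probability
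\[
\frac1m\sum_{k=1}^m\alpha(1-\beta)^{k-1}=\frac1m\cdot\frac\alpha\beta\,\bigl(1-(1-\beta)^m\bigr).
\]
Let $m\to\infty$ and then $\beta\to0$. Since $\alpha/\beta\to\Lambda$, part (b) follows.

For the ``only if'' part of (c), fix live states $x<y$ and put $c=\P[T_x\mid B_y]$. Set $w(x)=c/a(x)$ and $w(y)=1/a(y)$, and let all other weights be zero. A memoryless policy earns at most $q(x)c+(1-q(x)c)=1$. For a history $h$ of $x$, the policy that stops on $h$ and otherwise stops only in $y$ earns $c\,\P[h\mid B_x]+1-\P[h\mid B_y]$. So $\Mem_w=\Opt_w$ forces $c\,\P[h\mid B_x]\le\P[h\mid B_y]$ for every $h$. Both sides sum to $c$, so they are equal for every $h$. This is PO.
\end{proof}

\paragraph{Counting Policies}
The proofs of (a) and (c) use only that the states at a position partition the histories that end in a record. They therefore apply to any other summary of the past. Adding the histogram of signals to the state gives the exact condition for the \emph{counting policies} proposed in \cite[Section~7]{DLPV}.

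For example, let the order be uniformly random and let rank $r$ show $\sigma_r$, where $\sigma_1\ge\dots\ge\sigma_n$ is any random sequence independent of the order. A history is determined by its histogram and its relative order. The relative order is independent of the triple formed by $\sigma$, the set of ranks seen, and the later arrivals. This triple determines the histogram and, on $T_x$, the events $B_x$ and $B_y$. So PO holds for the enlarged states, and a counting policy is optimal.

\section{Threshold Policies and the Dual LP}\label{sec:dual}

The greedy dual solution of \cite{DLPV} is computed from the last position to the first:
\[
u(x)=\max\Bigl\{0,\ w(x)a(x)-\sum_{y>x}c(y,x)u(y)\Bigr\}.
\]
We put $u=0$ on states that are not live.

\begin{theorem}\label{thm:greedy}
Under PO the greedy solution is optimal for the dual, and it is optimal to stop at the first record whose state has $u>0$. This is a threshold policy if $\{i:u(i,s)>0\}$ is a final segment of $[n]$ for each $s$.
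\end{theorem}

\begin{proof}
Clearly $u$ is feasible. Let $z$ be the profile of the stated policy. If $z(x)>0$ then $u(x)>0$, so the dual constraint for $x$ is tight. If $u(y)>0$, then on $B_y$ the policy stops in $y$ or earlier. Under PO the inequalities in \eqref{eq:sandwich} are equalities, so the primal constraint for $y$ is tight. By complementary slackness both solutions are optimal. The last claim is immediate.
\end{proof}

\section{Application: Independent Candidates}\label{sec:indep}

We now drop PO and turn to Example~\ref{ex:indep}.

\begin{theorem}\label{thm:indep}
\begin{enumerate}
\item[(a)] For independent candidates and $0<\varepsilon\le1/e$, if $\Opt\ge1-\varepsilon$ then $\Thr\ge1-\varepsilon(L(\varepsilon)+44)$.
\item[(b)] For every sufficiently small $\varepsilon>0$ there is a rank classifier with $\Opt\ge1-\varepsilon$ and $\Mem\le1-\varepsilon(L(\varepsilon)-3)$.
\end{enumerate}
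\end{theorem}

\paragraph{Continuous Time}
We generate the order from independent uniform arrival times in $[0,1]$. A \emph{marking rule} has a measurable set $A(s)\subseteq[0,1]$ for each signal. It marks a candidate with signal $s$ whose time lies in $A(s)$, and it hires the first marked record. It succeeds exactly when the best candidate is marked and no other record is.

The sorted times are independent of the order and of the candidates' qualities and signals. If each $A(s)$ is a final segment of $[0,1]$, then conditioning on the sorted times gives a threshold policy. So $\Thr$ is at least the success probability of any such rule.

\paragraph{From a Policy to Thresholds}
Fix a deterministic policy $\pi$ that fails with probability at most $\varepsilon$. We first show that one fixed candidate is usually the best.

\begin{lemma}\label{lem:favorite}
There is a candidate $b$ with $\P[b\text{ is not best}]\le8\varepsilon$.
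\end{lemma}

\begin{proof}
Let $\beta_k=\P[k\text{ is best}]$, and let $(X_k',Z_k')_k$ be an independent copy of the pairs. Let $E$ be the event that the maximizer of $X'$ arrives strictly after the maximizer of $X$, and $\max X'>\max X$. By symmetry $\P[E]=\frac14(1-\sum_k\beta_k^2)$.

Run $\pi$, and replace the pairs of the candidates who arrive after it stops by their primed copies. The new instance has the original distribution, and $\pi$ makes the same hire in it. On $E$, this hire is wrong in at least one of the two instances. Thus $\P[E]\le2\varepsilon$, and $\max_k\beta_k\ge\sum_k\beta_k^2\ge1-8\varepsilon$.
\end{proof}

For a signal $s$ define
\[
\gamma(s)=\P[b\text{ is not best}\mid Z_b=s],\qquad
\delta(s)=\P[b\text{ is best and $\pi$ does not hire }b\mid Z_b=s],
\]
with $\gamma(s)=1$ and $\delta(s)=0$ if $b$ never shows $s$. Then $\E\gamma(Z_b)\le8\varepsilon$ and $\E\delta(Z_b)\le\varepsilon$. For $k\ne b$ and a quality $v$, let
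\[
\varphi_{k,v}(t)=(1-t)\prod_{l\ne k,b}\bigl(1-t\,\P[X_l>v]\bigr),\qquad m_{k,v}=\int_0^1\varphi_{k,v}(t)\,dt.
\]
If $k$ has quality $v$ and arrives at time $t$, then $\varphi_{k,v}(t)$ is the probability that $k$ is a record and precedes $b$. The next lemma says that a policy that rarely misses $b$ on signal $s$ must sometimes hire other candidates who show $s$.

\begin{lemma}\label{lem:swap}
For $k\ne b$ and almost every value $(v,s)$ of $(X_k,Z_k)$,
\[
\P[\pi\text{ hires }k\mid X_k=v,\ Z_k=s]\ \ge\ (1-\gamma(s))\,m_{k,v}-\delta(s).
\]
\end{lemma}

\begin{proof}
We may assume $\P[Z_b=s]>0$. Condition on $Z_b=s$. Let $E$ be the event that $b$ precedes $k$ and nobody before $b$ has quality above $v$. It has probability $m_{k,v}$. Given the arrival times, conditioning on $E$ only truncates some of the independent qualities $X_l$, $l\neq b$, from above. So $\P[b\text{ is best}\mid E]\ge1-\gamma(s)$. Hence the event $E'$ that $E$ occurs, $b$ is best, and $\pi$ hires $b$ has probability at least $(1-\gamma(s))m_{k,v}-\delta(s)$.

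Now exchange the arrival times of $b$ and $k$, give $k$ the pair $(v,s)$, and give $b$ a fresh pair. The result is distributed as an instance conditioned on $(X_k,Z_k)=(v,s)$. On $E'$, the policy sees the same initial candidates in both instances, followed by a record with signal $s$. It hired $b$ there, so it now hires $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}(a)]
Write $L=L(\varepsilon)$. If $\gamma(s)>1/2$, never mark $s$. Otherwise put $d(s)=\delta(s)/(1-\gamma(s))$ and mark $s$ from time $\varepsilon+Ld(s)$ on. This rule can fail only if $b$ is not best, or $b$ is unmarked, or a marked record precedes $b$. The first event has probability at most $8\varepsilon$.

For the second, the number $\nu=\min\{1,Ld(s)\}$ satisfies $\nu(1-\gamma(s))\le L\delta(s)$, and so $\nu\le L\delta(s)+\gamma(s)$. Thus, given $Z_b=s$, the probability that $b$ is unmarked is at most $\varepsilon+L\delta(s)+2\gamma(s)$. This bound also holds when $\gamma(s)>1/2$. Its expectation is at most $(L+17)\varepsilon$.

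For the third, fix $k\ne b$ and $(v,s)$ with $\gamma(s)\le1/2$, and drop the subscripts. Let $\Psi(t)=\int_t^1\varphi$, with $\Psi=0$ beyond $1$. Candidate $k$ is a marked record before $b$ with probability $\Psi(\varepsilon+Ld)$. Comparing factor by factor gives $\varphi(t+t')\le\varphi(t)\varphi(t')$ for $t+t'\le1$. Therefore $\Psi(t)\le m\varphi(t)=-m\Psi'(t)$. By convexity, $e^{-L\xi}\le e^{-L}+(1-\xi)_+$ for all $\xi\ge0$. Using $\Psi\le m$ and then Lemma~\ref{lem:swap}, we get
\begin{align*}
\Psi(\varepsilon+Ld)\le\Psi(\varepsilon)e^{-Ld/m}
&\le e^{-L}\Psi(\varepsilon)+(m-d)_+\\
&\le e^{-L}\Psi(\varepsilon)+2\,\P[\pi\text{ hires }k\mid X_k=v,\ Z_k=s].
\end{align*}
Take expectations and sum over $k\ne b$. The terms $\Psi(\varepsilon)$ add up to at most the expected number of records after time $\varepsilon$, which is $\sum_{r\le n}(1-\varepsilon)^r/r\le\ln(1/\varepsilon)$. The policy $\pi$ hires someone other than $b$ with probability at most $9\varepsilon$. So the third event has probability at most $e^{-L}\ln(1/\varepsilon)+18\varepsilon=19\varepsilon$. The three bounds add up to $(L+44)\varepsilon$.
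\end{proof}

\paragraph{Impostor Instances}
In our hard instances the best candidate claims the rank of someone else. Fix $N\le n$ and $p_2,\dots,p_N\ge0$ with sum at most $1$. Each rank $r$ with $2\le r\le N$ shows the signal $r$, and the ranks beyond $N$ show $0$. The best candidate shows $j$ with probability $p_j$, and shows $1$ with the remaining probability.

\begin{lemma}\label{lem:impostor}
An impostor instance has $\Opt\ge1-\sum_jp_j/j$ and $\Mem\le W+N^2/n$, where $W$ is the supremum of the success probabilities of marking rules on the $N$ best candidates alone.
\end{lemma}

\begin{proof}
Hire a record if it shows $1$, or if it shows $j\ge2$ and an earlier candidate showed a signal in $\{2,\dots,j\}$. Only the best candidate can pass this test. When it shows $j\ge2$, it passes unless it is the first of the $j$ best to arrive, which has probability $1/j$.

The success probability of a memoryless policy is affine in each $q(x)$. So we may take the policy to be deterministic, and also never to accept the signal $0$. Its success then depends only on the signals and positions of the $N$ best candidates. Let $\tau_1,\dots,\tau_N$ be independent uniform times. These positions can be coupled to equal $\lceil n\tau_1\rceil,\dots,\lceil n\tau_N\rceil$ whenever the latter are distinct, which fails with probability at most $N^2/n$.
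\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}(b)]
Asymptotic notation refers to $\varepsilon\to0$. Let $M=\lfloor\varepsilon^{-1/2}\rfloor$ and $N=M^2$, and let
\[
H=\sum_{M<j\le N}\frac1j=\Bigl(\frac12+o(1)\Bigr)\ln\frac1\varepsilon,\qquad p=\frac\varepsilon H,\qquad
\lambda=\ln\frac1p-2=L(\varepsilon)-2-\ln2+o(1).
\]
Take $p_j=p$ for $M<j\le N$, and $p_j=0$ otherwise. These sum to at most $1/H<1$, and $\Opt\ge1-\varepsilon$ by Lemma~\ref{lem:impostor}. Since $2+\ln2<3$ and $n$ can be arbitrarily large, it suffices to show that every marking rule on the $N$ best fails with probability at least $\varepsilon\lambda$. Suppose that one fails with probability $f<\varepsilon\lambda$.

Let $M<j\le N$ and $t\le\lambda/j$. Uniformly in this range $t=o(1)$ and $jt^2=o(1)$, so
\begin{equation}\label{eq:6p}
(1-t)^j\ge(1-o(1))e^{-\lambda}\ge6p.
\end{equation}
Let $\rho_j(t)$ be the probability that the ranks $j+1,\dots,N$, considered alone, produce a marked record before time $t$. If they do so before $t/2$ and the $j$ best all arrive after $t/2$, the rule fails. Hence
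\[
\rho_j(t/2)\le f\,(1-t/2)^{-j}\le f\,(1-t)^{-j/2}\le\varepsilon\lambda/\sqrt{6p}=o(1).
\]
These ranks produce a record in $[t/2,t)$ only if the best of them to arrive before $t$ arrives in that interval. This has probability at most $1/2$. Thus $\rho_j(t)\le2/3$.

Suppose that rank $j$ arrives at such a time $t\in A(j)$. It is hired if all better candidates arrive later and no marked record came earlier, which has probability at least $(1-t)^{j-1}/3$. Given this, the best candidate is unmarked with probability at most $f/(1-t)\le1/2$. We count separately the failures in which the best candidate is unmarked and those in which it is marked. By \eqref{eq:6p},
\[
f\ \ge\sum_{M<j\le N}\int_0^{\lambda/j}\Bigl(p\,\mathbf 1_{t\notin A(j)}+\frac{(1-t)^{j-1}}6\,\mathbf 1_{t\in A(j)}\Bigr)dt\ \ge\ pH\lambda=\varepsilon\lambda,
\]
a contradiction.
\end{proof}

\section{Application: Advice from a Rank Classifier}\label{sec:rank}

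\begin{theorem}\label{thm:rank}
\begin{enumerate}
\item[(a)] For every $n$ and all $\mu_1,\dots,\mu_n$, the rank classifier has $\Thr\ge0.58\cdot\Opt$.
\item[(b)] Some rank classifier has $\Mem<0.62\cdot\Opt$.
\end{enumerate}
\end{theorem}

Part (b) uses an impostor instance and is proved in Appendix~\ref{apx:upper}. For part (a) we bound $\Opt$ from above and $\Thr$ from below by averages with the same weights $p_j$. We then compare the averages term by term.

\paragraph{An Upper Bound on the Optimum}
For $m=1,\dots,n$ define recursively
\[
f_m(s)=\sum_{k=2}^mV_{k-1}\mu_k(s),\qquad
V_m=\frac1m\sum_s\max\{\mu_1(s),f_m(s)\},\qquad
D_m=\sum_s(\mu_1(s)-f_m(s))_+.
\]
Thus $V_1=D_1=1$. Put $p_j=D_{j-1}-D_j$ for $2\le j\le n$, and $p_\infty=D_n$. This is a probability distribution on $\{2,\dots,n,\infty\}$.

\begin{lemma}\label{lem:V}
No policy that is run on the $m$ best candidates alone succeeds with probability greater than $V_m$. Moreover, $V_n=\sum_jp_j(1-1/j)$.
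\end{lemma}

\begin{proof}
We use induction on $m$. The first arrival has rank $k$ and signal $s$ with probability $\mu_k(s)/m$. Hiring it on signal $s$ contributes $\mu_1(s)/m$ to the success probability. Suppose instead that we pass, and condition on its rank $k\ge2$. The $k-1$ better candidates come in uniformly random order with independent signals. Everything else that the policy sees is independent of their relative order and signals, and can be simulated. So the policy succeeds with probability at most $V_{k-1}$, and passing on $s$ contributes at most $f_m(s)/m$. This proves the first claim.

For the second, $mV_m=D_m+\sum_{k<m}V_k$. Subtracting the same identity for $m-1$ gives $V_m=V_{m-1}-p_m/m$.
\end{proof}

\paragraph{The Threshold Policy}
Let $Y_r\in[0,1]$ be the time that remains when rank $r$ arrives. Rank $r\ge2$ is a record exactly when $Y_r>\max\{Y_1,\dots,Y_{r-1}\}$. Fix numbers $0\le\theta_2\le\theta_3\le\dots\le\theta_\infty\le1$. Let $J(s)$ be the least $j\in\{2,\dots,n\}$ with $f_j(s)\ge\mu_1(s)$, or $\infty$ if there is none. Our rule marks a candidate with signal $s$ when the remaining time is at most $\theta_{J(s)}$.

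Call a rank $r\ge2$ \emph{risky} if it is a record and $Y_r\le\theta_r$. The numbers
\[
\omega_j=\P[Y_1\le\theta_j\text{ and no rank is risky}]
\]
do not depend on the classifier.

\begin{lemma}\label{lem:reduction}
The rule succeeds with probability at least $\sum_jp_j\omega_j$.
\end{lemma}

\begin{proof}
Let $H_r(v)$ be the probability that none of the ranks $r+1,\dots,n$ is risky, given $\max\{Y_1,\dots,Y_r\}=v$. Then $\omega_j=\int_0^{\theta_j}H_1$. Considering the event $Y_2,\dots,Y_r<v$ shows that $H_1(v)\ge v^{r-1}H_r(v)$.

Let $G$ be the event that the best candidate is marked and no rank is risky, so that $\P[G]=\sum_s\mu_1(s)\omega_{J(s)}$. Suppose that $G$ occurs and the rule fails. Let $r\ge2$ be the smallest rank other than $1$ that is a marked record, let $s$ be its signal, and let $v=Y_r$. Since $r$ is not risky, $\theta_r<v\le\theta_{J(s)}$, and so $r<J(s)$.

Given $s$ and $v$, three things must happen. First, $Y_1,\dots,Y_{r-1}<v$, which has probability $v^{r-1}$. Second, the rule must succeed on these $r-1$ candidates alone. Their order is still uniform and independent of their sorted times, so by Lemma~\ref{lem:V} this has conditional probability at most $V_{r-1}$. Third, no rank beyond $r$ may be risky, which has conditional probability $H_r(v)$. Since $\int_{\theta_r}^{\theta_{J(s)}}v^{r-1}H_r(v)\,dv\le\omega_{J(s)}-\omega_r$, the success probability is at least
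\[
\sum_s\Bigl(\mu_1(s)\,\omega_{J(s)}-\sum_{2\le r\le n,\ r<J(s)}V_{r-1}\mu_r(s)\,(\omega_{J(s)}-\omega_r)\Bigr).
\]
In the term for $s$, the coefficient of $\omega_j$ is $(\mu_1(s)-f_{j-1}(s))_+-(\mu_1(s)-f_j(s))_+$ for finite $j$, and $(\mu_1(s)-f_n(s))_+$ for $j=\infty$. Summing over $s$ gives $p_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}(a)]
By Lemmas~\ref{lem:V} and~\ref{lem:reduction}, it suffices to achieve $\omega_j\ge0.58(1-1/j)$ for all $j$. Take
\[
\theta_2=0.475,\qquad\theta_j=0.78-0.58/j\quad(3\le j\le\infty),
\]
and put $\theta_1=0$. For $1\le k<r$ let
\[
I_{k,r}=\int_{\theta_k}^{\theta_r}v^{r-2}(\theta_r-v)\,dv
=\frac{\theta_r^r-\theta_k^{r-1}\bigl(r\theta_r-(r-1)\theta_k\bigr)}{r(r-1)}.
\]
This is the probability that $Y_k=\max\{Y_1,\dots,Y_{r-1}\}$ and $\theta_k<Y_k<Y_r\le\theta_r$. If $r$ is the smallest risky rank, then this event occurs for the maximizing $k$, because that $k$ is either $1$ or a record that is not risky. Hence
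\begin{equation}\label{eq:omega}
\omega_j\ge\theta_j-\sum_{k<r}I_{k,r},\qquad
\omega_2\ge\theta_2-\sum_{k<r,\ k\ne2}I_{k,r}.
\end{equation}
The second bound holds because the condition $Y_1\le\theta_2$ reduces the term $I_{1,r}$ to $I_{1,r}-I_{2,r}$ for $r\ge3$.

The closed form gives the following upper bounds, in units of $10^{-4}$.
\[
\begin{array}{c|rrrrrrrrrr|r}
r&2&3&4&5&6&7&8&9&10&11\text{--}20&\text{total}\\\hline
I_{1,r}&1129&337&136&65&34&20&12&7&5&9&1754\\
I_{2,r}&&32&36&29&21&14&9&6&4&8&159\\
\sum_{k\ge3}I_{k,r}&&&5&9&10&10&9&7&6&20&76
\end{array}
\]
For $r>20$ we have $\sum_kI_{k,r}\le\theta_r^r/r\le e^{-0.58/0.78}\,0.78^r/r\le0.78^r/42$. These terms sum to less than $0.0006$. So the two sums in \eqref{eq:omega} are at most $0.1995$ and $0.1836$. It follows that $\omega_j\ge\theta_j-0.2=0.58(1-1/j)$ for $j\ge3$, and that $\omega_2\ge0.29$.
\end{proof}

\section{Discussion and Future Work}

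Proportional Odds is the exact hypothesis under which memoryless policies are optimal for all weights. For one fixed choice of weights they can be optimal without it. When PO fails, the loss is controlled by the odds ratio or by independence of the candidates.

We have not determined the worst ratio $\Mem/\Opt$ for rank classifiers, which lies between $0.58$ and $0.62$. One route would be to show that thresholds monotone in the claimed rank are optimal among memoryless policies on the worst impostor instances, since Lemma~\ref{lem:reduction} transfers such thresholds to all classifiers. For general independent candidates our bound is sharp only for accurate advice. We do not know whether $\Thr\ge\Opt/2$ always holds there.

\appendix

\section{Proof of Theorem~\ref{thm:rank}(b)}\label{apx:upper}

Let $\kappa_2=1/2$, $\kappa_3=0.62$, and $\kappa_r=\kappa=8/11$ for $r\ge4$. For all $r\ge2$ and $k\ge4$ put
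\[
\xi_r(v)=\frac{v^{r-1}}{r-1},\qquad p_r=\xi_r(\kappa_r),\qquad
P_k=\sum_{r\ge k}p_r,\qquad\zeta_k=\sum_{r\ge k}\frac{p_r}r=P_k-\frac{P_{k+1}}\kappa.
\]
Then $p_2=1/2$ and $p_3=0.1922$, while
\[
P_4=\ln\tfrac{11}3-\kappa-\tfrac{\kappa^2}2=0.30754\ldots,\quad
P_5=0.17932\ldots,\quad\zeta_4=0.06097\ldots,\quad\zeta_5=0.02892\ldots
\]
In particular $\sum_rp_r<1$. Consider the impostor instance with parameters $p_2,\dots,p_N$. By Lemma~\ref{lem:impostor}, $\Opt\ge1-p_2/2-p_3/3-\zeta_4>0.6249$. We show that for large $N$ every marking rule on the $N$ best candidates succeeds with probability at most $0.3864$. Since $0.3864<0.62\cdot0.6249$, the theorem then follows by taking $n$ large.

\paragraph{Step 1: Decomposition by Rank}
We use the remaining times $Y_r$. Let $A_r$ be the set of remaining times at which the signal $r$ is marked. Let $H_r(v)$ be the probability that there is no marked record among the ranks $r+1,\dots,N$, given $\max\{Y_1,\dots,Y_r\}=v$. Let $\sigma_r(v)$ be the probability that there is none among the ranks $2,\dots,r$, given $Y_1=v$. Raising $v$ only removes records, so $H_r$ is non-decreasing and $H_1\ge\sigma_rH_r$.

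With probability $1/N$, rank $1$ is the only record. The event that $r$ is the smallest other record has density $\xi_r(v)$ at $Y_r=v$. So the probability that no record other than rank $1$ is marked is $\frac1N+\sum_r\int_{A_r^c}\xi_rH_r$. The probability that, in addition, the best candidate is unmarked is at least $\sum_rp_r\int_{A_r^c}H_1$. The success probability is therefore at most
\[
\frac1N+\sum_{r=2}^NQ_r,\qquad\text{where }Q_r=\int_{A_r^c}\bigl(\xi_r(v)-p_r\sigma_r(v)\bigr)_+\,dv.
\]

\paragraph{Step 2: Rank 2}
We have $\sigma_2(v)=v+|A_2^c\cap(v,1]|$. Let $C\subseteq A_2^c$ be the set where the integrand of $Q_2$ is positive. Using $\int_C|C\cap(v,1]|\,dv=|C|^2/2$ and $|C|^2\ge|C|-1/4$, we get
\[
Q_2\le\frac12\int_Cv\,dv-\frac{|C|^2}4
\le\frac1{16}+\frac12\int_C\Bigl(v-\frac12\Bigr)dv
\le\frac18-\frac12\int_{A_2}\Bigl(v-\frac12\Bigr)_+dv.
\]
Note that $1/8=\int_0^1(\xi_2-p_2)_+$.

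\paragraph{Step 3: Ranks $r\ge3$}
A union bound over the marked records gives
\[
1-\sigma_r(v)\le\sum_{k=2}^r\int_{A_k\cap(v,1]}t^{k-2}\,dt.
\]
For $v>\kappa_r$ the integrand of $Q_r$ equals $(\xi_r(v)-p_r)+p_r(1-\sigma_r(v))$.

For $v\le\kappa_r$ we have $\sigma_r(v)\ge(v/\kappa_r)^{r-1}\sigma_r(\kappa_r)$. To see this, condition on those of $Y_2,\dots,Y_r$ that exceed $\kappa_r$. With probability at least $(v/\kappa_r)^{r-1}$ all the others are below $v$, and then $Y_1=v$ and $Y_1=\kappa_r$ produce the same records. So on $[0,\kappa_r]$ the integrand is at most $p_r(v/\kappa_r)^{r-1}(1-\sigma_r(\kappa_r))$, whose integral is $(p_r\kappa_r/r)(1-\sigma_r(\kappa_r))$.

Inserting the union bound in both ranges and exchanging the integrals yields
\[
Q_r\le\int_{A_r^c}(\xi_r-p_r)_++\sum_{k=2}^r\int_{A_k\cap(\kappa_r,1]}t^{k-2}\,p_r\Bigl(t-\kappa_r+\frac{\kappa_r}r\Bigr)dt.
\]
Here $p_r(t-\kappa_r+\kappa_r/r)=p_rt-\kappa_r^r/r$, which is positive for $t>\kappa_r$.

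\paragraph{Step 4: Summation}
For $k\ge3$ let $\Gamma_k(t)=\sum_{r\ge k:\,\kappa_r<t}(p_rt-\kappa_r^r/r)$, and define
\[
g_2(t)=\Gamma_3(t)-\tfrac12\bigl(t-\tfrac12\bigr)_+,\qquad
g_k(t)=t^{k-2}\Gamma_k(t)-(\xi_k(t)-p_k)_+\quad(k\ge3).
\]
By Steps 1--3 the success probability is at most
\[
\frac1N+\sum_{r=2}^N\int_0^1(\xi_r-p_r)_++\sum_{k\ge2}\int_0^1(g_k)_+.
\]
The first two terms add up to $1-\sum_{r=2}^N(p_r-\kappa_r^r/r)$. As $N\to\infty$ this tends to $1-p_2-p_3-p_4+1/8+\kappa_3^3/3<0.3841$. It remains to bound the last sum by $0.0023$.

The function $\Gamma_3$ vanishes on $[0,0.62]$. It is at most $0.1922t-0.0794$ on $(0.62,\kappa]$, and at most $t/2-0.2587$ on $(\kappa,1]$. Hence $g_2\le0$. The function $g_3$ also vanishes on $[0,0.62]$, and
\begin{align*}
g_3(t)&\le0.1922-0.0794t-0.3078t^2\le0.025-0.46(t-0.62)&&\text{on }(0.62,\kappa],\\
g_3(t)&\le0.1922-0.2587t\le0.005-0.25(t-\kappa)&&\text{on }(\kappa,1].
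\end{align*}
Thus $\int(g_3)_+\le0.025^2/0.92+0.005^2/0.5<0.0008$.

For $k\ge4$, the function $g_k$ vanishes on $[0,\kappa]$. On $(\kappa,1]$ it equals the polynomial
\[
p_k-P_{k+1}t^{k-2}-\Bigl(\frac1{k-1}-P_k\Bigr)t^{k-1}.
\]
Since $3P_4<1$ and $P_{k+1}\le\kappa P_k\le\frac{k-1}kP_k$, we have $(k-1)P_k<1$, so the polynomial is concave for $t\ge0$. At $\kappa$ its value is $\kappa^{k-1}\zeta_k$ and its slope is $-\kappa^{k-2}(1-P_k-(k-2)\zeta_k)$. The slope is negative because $(k-2)\zeta_k\le P_k<1/2$. Bounding the polynomial by this tangent gives
\[
\int_0^1(g_k)_+\le\frac{\kappa^k\zeta_k^2}{2\bigl(1-P_k-(k-2)\zeta_k\bigr)}.
\]
For $k=4$ this is less than $0.001$. For $k\ge5$ we have $\zeta_k<0.029$, and the denominator is at least $2(1-2P_5)>1.28$. As $\sum_{k\ge5}\kappa^k<0.75$, these terms total less than $0.0005$. The three contributions add up to less than $0.0023$, as required. \qed

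\end{document}
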